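\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\sgrad}{sgrad}

\begin{document}

\title{A short proof of superheaviness in the 2-torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kawasaki's theorem that a meridian and a longitude of the symplectic 2-torus together form a superheavy set. The proof majorizes a given function by one Hamiltonian whose contractible closed orbits are all constant, and it uses only monotonicity and spectrality of spectral invariants. It works on every surface of positive genus.
\end{abstract}

\maketitle

\section{Introduction}

A closed subset of a symplectic manifold is \textit{strongly non-displaceable} if it meets its image under every symplectomorphism. The superheavy subsets of Entov and Polterovich \cite{EP09}, defined through spectral invariants, are a source of such sets. We give a short proof of the following theorem of Kawasaki.

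\begin{thm}[{\cite[Theorem 1.1]{Ka}}]\label{torus}
Equip $\mathbb{T}^2=\mathbb{R}^2/\mathbb{Z}^2$ with the form $dp\wedge dq$, and let $M=\{p=0\}$ and $L=\{q=0\}$. Then $M\cup L$ is $[\mathbb{T}^2]$-superheavy.
\end{thm}

Since superheaviness passes to products, the theorem has the following consequence.

\begin{cor}[{\cite[Corollary 1.2]{Ka}}]\label{product}
Let $C=\{|z_0|=\cdots=|z_n|\}$ be the Clifford torus in $\mathbb{C}P^n$ with the Fubini--Study form. Then $C\times(M\cup L)$ is strongly non-displaceable in $\mathbb{C}P^n\times\mathbb{T}^2$.
\end{cor}

Kawasaki first bounds the spectral invariants of Hamiltonians supported in a square, by a deformation argument of Irie \cite{Ir}. He then reaches superheaviness through fragmentation norms, quasi-additivity and stems. Several other proofs are available. Humili\`ere, Le Roux and Seyfaddini \cite{HLS} compute the spectral invariant of every autonomous Hamiltonian on an aspherical surface. Ishikawa \cite{Is} estimates Conley--Zehnder indices along a family of Hamiltonians. Ganor and Tanny \cite{GT} confine Floer trajectories in order to compare with $\mathbb{R}^{2n}$. The theorem also follows from Polterovich's bound for portable Liouville domains \cite[Proposition 5.4]{Po}. There one follows the spectral invariant while the support is shrunk to a displaceable set, and then applies the energy--capacity inequality.

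Our proof shares its geometric ingredient with \cite{Ir} and \cite{Ka}. This is a Hamiltonian $H$ whose flow carries the support of a given function $G$ along non-contractible loops. The idea of composing the flows of $G$ and $H$ is Irie's, and is modeled on the proof of the energy--capacity inequality in \cite{FGS}. The direct passage from a uniform bound to superheaviness appears in \cite{Is}.

The simplification is that the spectral invariant of the composed flow need not be determined. If $H\geq0$, the Hamiltonian $G\sharp H$ of this flow lies above $G$, while for a suitable $H$ its \emph{whole spectrum} lies in $[0,\max H]$. So we never follow a spectral invariant along a family of Hamiltonians. We also need no triangle inequality, index computation, energy--capacity inequality or property of partial quasi-states.

Section \ref{prel} fixes notation and states the standard facts that we use. The proof of Theorem \ref{torus} consists of Proposition \ref{main} and the choice of $H$ in Section \ref{proofs}. Section \ref{general}, which is not needed for Theorem \ref{torus}, recovers the results of \cite{Ka} on surfaces of higher genus and on arbitrary closed symplectic manifolds.

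\section{Preliminaries}\label{prel}

\subsection{Definitions}

Let $(N,\omega)$ be a closed connected symplectic manifold with universal cover $\pi\colon\tilde N\to N$. Our conventions are those of \cite{Ka}. A Hamiltonian $F\in C^\infty(N\times[0,1])$ determines vector fields by $\omega(\sgrad F_t,\cdot)=-dF_t$. We write $\{f_t\}$ for their flow and $\{\tilde f_t\}$ for its lift to $\tilde N$ starting at the identity, and likewise for other letters. The composed flow $\{g_th_t\}$ is generated by
\[(G\sharp H)(x,t)=G(x,t)+H(g_t^{-1}(x),t).\]

The orbit $\{f_t(x)\}_{t\in[0,1]}$ of $x=\pi(z)$ is a contractible loop exactly when $\tilde f_1(z)=z$. The \textit{action} of such an orbit, capped by a disc $w$, is
\[\int_0^1F(f_t(x),t)\,dt-\int w^\ast\omega,\]
and $\Spec(F)$ is the set of all these actions. If $\pi_2(N)=0$, the action does not depend on $w$. We call $F$ \textit{non-degenerate} if $1$ is not an eigenvalue of $d\tilde f_1$ at any fixed point of $\tilde f_1$.

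\subsection{Spectral invariants}

Floer theory assigns a real number $c(a,F)$ to each non-zero quantum homology class $a\in QH_\ast(N,\omega)$ and each Hamiltonian $F$. We use two of its basic properties.

\begin{prop}[\cite{Sc}, \cite{Oh}, \cite{Us}]\label{axioms}
Let $F$ and $G$ be Hamiltonians on $N$.
\begin{description}
\item[Monotonicity] If $F\leq G+m$ for a constant $m$, then $c(a,F)\leq c(a,G)+m$.
\item[Spectrality] If $F$ is non-degenerate, or if $\pi_2(N)=0$, then $c(a,F)\in\Spec(F)$.
\end{description}
\end{prop}

In this form monotonicity includes the shift by constants, and it gives $|c(a,F)-c(a,G)|\leq\max|F-G|$.

\begin{rem}
The case $\pi_2(N)=0$ of spectrality, which is in \cite{Sc}, follows from the non-degenerate case. Take non-degenerate $F_k\to F$ in $C^2$, with contractible closed orbits of action $c(a,F_k)$. A subsequence of these orbits converges in $C^1$ to a contractible closed orbit of $F$. The actions converge too, because they do not depend on the capping discs.
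\end{rem}

\subsection{Superheaviness}

We abbreviate $c([N],F)$ to $c(F)$.

\begin{defi}[\cite{EP09}]
A closed subset $X\subset N$ is \textit{$[N]$-superheavy} if
\[\zeta(F):=\lim_{l\to\infty}\frac{c(lF)}{l}\leq\max_XF\quad\text{for all }F\in C^\infty(N).\]
\end{defi}

\section{Main proposition}

\begin{prop}\label{main}
Suppose that $\pi_2(N)=0$. Let $U\subset N$ be open, and let $H\in C^\infty(N)$ be a non-negative function such that
\begin{itemize}
\item[(1)] $\tilde h_1(V)\cap V=\emptyset$ for every component $V$ of $\pi^{-1}(U)$;
\item[(2)] every fixed point of $\tilde h_1$ lies over a critical point of $H$.
\end{itemize}
If $F\in C^\infty(N)$ and $m\in\mathbb{R}$ satisfy $F<m$ outside $U$, then
\[c(F)\leq m+\max H.\]
\end{prop}

\begin{proof}
Take a smooth function $\chi\colon N\to[0,1]$ which is supported in $U$ and equals $1$ on the compact set $\{F\geq m\}$. Put $G=\chi\cdot(F-m)$. Then
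\[F\leq G+m\leq G\sharp H+m.\]
By monotonicity and spectrality, it suffices to show that every contractible closed orbit of $G\sharp H$ has action at most $\max H$.

Such an orbit starts at a point $x=\pi(z)$ with $\tilde g_1\tilde h_1(z)=z$, that is,
\begin{equation}\label{fixed}
\tilde h_1(z)=\tilde g_1^{-1}(z).
\end{equation}
The isotopy $\{\tilde g_t\}$ fixes every point outside $\pi^{-1}(U)$, so it preserves each component $V$ of $\pi^{-1}(U)$. If $z\in V$, then \eqref{fixed} gives $\tilde h_1(z)\in V$, contrary to (1). Hence $x\notin U$. Now \eqref{fixed} reads $\tilde h_1(z)=z$, so $x$ is a critical point of $H$ by (2). Thus every $g_t$ and every $h_t$ fixes $x$. The orbit is therefore constant, and its action is $G(x)+H(x)=H(x)\leq\max H$.
\end{proof}

\section{Proof of Theorem \ref{torus} and Corollary \ref{product}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{torus}]
Let $F\in C^\infty(\mathbb{T}^2)$ and $m>\max_{M\cup L}F$. For small $\delta>0$ we have $F<m$ outside the square $U=(\delta,1-\delta)^2$. Choose a smooth function $u\colon\mathbb{R}/\mathbb{Z}\to[0,1]$ with $u(p)=p$ on $[\delta,1-\delta]$, and put $H(p,q)=u(p)$. On $\mathbb{R}^2$ we have
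\[\tilde h_1(p,q)=(p,\,q+u'(p)).\]
This map sends each lift of the square $U$ to the one above it, and it fixes $(p,q)$ only if $u'(p)=0$. So Proposition \ref{main} gives $c(F)\leq m+1$. Letting $m$ decrease to $\max_{M\cup L}F$, we obtain
\[c(F)\leq\max_{M\cup L}F+1\quad\text{for all }F\in C^\infty(\mathbb{T}^2).\]
Apply this to $lF$, divide by $l$ and let $l\to\infty$. The result is $\zeta(F)\leq\max_{M\cup L}F$.
\end{proof}

The corollary is deduced as in \cite{Ka} from the following facts, which are used nowhere else in this note.

\begin{thm}[\cite{EP09}; for (1) see also \cite{BEP}]\label{EP}
\leavevmode
\begin{itemize}
\item[(1)] The Clifford torus is $[\mathbb{C}P^n]$-superheavy.
\item[(2)] If $X_i\subset N_i$ is $[N_i]$-superheavy for $i=1,2$, then $X_1\times X_2$ is $[N_1\times N_2]$-superheavy.
\item[(3)] An $[N]$-superheavy subset of $N$ is strongly non-displaceable.
\end{itemize}
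\end{thm}

\begin{proof}[Proof of Corollary \ref{product}]
Theorem \ref{torus} and parts (1) and (2) of Theorem \ref{EP} show that $C\times(M\cup L)$ is $[\mathbb{C}P^n\times\mathbb{T}^2]$-superheavy. Now apply part (3).
\end{proof}

\section{Generalization}\label{general}

\subsection{Higher genus}

Proposition \ref{main} does not require $h_1$ to be the identity on $U$. For this reason we can treat other surfaces without choosing area-preserving coordinates.

\begin{thm}[{\cite[Theorem 6.1]{Ka}, \cite{HLS}, \cite{Is}}]\label{genus}
Let $(\Sigma_g,\omega)$ be a closed symplectic surface of genus $g\geq1$, and let $X$ be the 1-skeleton of a CW-decomposition of $\Sigma_g$ with a single 2-cell. Then $X$ is $[\Sigma_g]$-superheavy.
\end{thm}

\begin{proof}
Let $F\in C^\infty(\Sigma_g)$ and $m>\max_XF$. The open cell $\Sigma_g\setminus X$ is diffeomorphic to $\mathbb{R}^2$, so its compact subset $\{F\geq m\}$ lies in a smoothly embedded closed disc $D$. Embed the annulus $A=[0,3]\times\mathbb{R}/\mathbb{Z}$, with coordinates $(p,q)$, as a neighborhood of a non-separating simple closed curve. This curve has infinite order in $H_1(\Sigma_g;\mathbb{Z})$, so $\int dq=0$ along every loop in $A$ that is contractible in $\Sigma_g$.

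Put $U=(1,2)\times(0,1)\subset A$. Any two smoothly embedded closed discs in $\Sigma_g$ are related by a diffeomorphism of $\Sigma_g$ \cite{Pa}. After changing the embedding of $A$ by a diffeomorphism, we may therefore assume that $D\subset U$.

Write $\omega=\rho\,dp\wedge dq$ on $A$. Choose a smooth function $u\geq0$ with compact support in $(0,3)$ and with $u'\geq\max|\rho|$ on $[1,2]$. Let $H=u(p)$ on $A$ and $H=0$ elsewhere. On $A$ its flow satisfies $\dot p=0$ and $\dot q=u'(p)/\rho$.

Every non-constant orbit lies in $A$ and has $\int dq\neq0$, which gives condition (2) of Proposition \ref{main}. Suppose that $z$ and $\tilde h_1(z)$ lie in the same component $V$ of $\pi^{-1}(U)$. The orbit of $z$, closed up by a path in $V$, projects to a loop in $A$ that is contractible in $\Sigma_g$. But $|\int dq|\geq1$ along the orbit and $|\int dq|<1$ along any path in $U$. This contradiction gives condition (1).

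Since $lF<lm$ outside $U$, we obtain $c(lF)\leq lm+\max H$ for all $l>0$. Hence $\zeta(F)\leq m$, and $m>\max_XF$ was arbitrary.
\end{proof}

\subsection{Arbitrary closed symplectic manifolds}

Kawasaki states his intermediate bound \cite[Proposition 3.1]{Ka} with no assumption on $\pi_2(N)$. None of the results above needs this generality, but we include it for completeness. Spectra can now be unbounded, and here we do use the deformation argument of \cite{Ir} and \cite{Ka}.

\begin{prop}\label{closed}
Let $U$ be an open subset of a closed connected symplectic manifold $N$, and let $H\in C^\infty(N\times[0,1])$ satisfy condition (1) of Proposition \ref{main}. Then
\[|c(a,G)-c(a,0)|\leq2\max|H|\]
for every $a\neq0$ and every Hamiltonian $G$ with compact support in $U\times[0,1]$.
\end{prop}

The hypothesis in \cite{Ka} is that the orbits of $H$ starting in $U$ are loops in a free homotopy class $\alpha$ that has no representative in $U$. This implies (1), since a path in $V$ from $z$ to $\tilde h_1(z)$ would project to such a representative.

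\begin{proof}
Let $S\subset U$ be a compact set containing the supports of all $G_t$. Fix a Riemannian metric on $N$ and $\epsilon>0$ such that $U$ contains the $\epsilon$-neighborhood of $S$. Take a non-degenerate Hamiltonian $K$ so $C^2$-close to $H$ that $\tilde k_1$ is everywhere at distance less than $\epsilon$ from $\tilde h_1$. For $s\in[0,1]$, let $\{g^s_t\}$ be the flow of $sG$, and put $K^s=(sG)\sharp K$.

Suppose that $\tilde g^s_1\tilde k_1(z)=z$. If $z\in V\cap\pi^{-1}(S)$ for a component $V$ of $\pi^{-1}(U)$, then $\tilde k_1(z)=(\tilde g^s_1)^{-1}(z)$ also lies in $V\cap\pi^{-1}(S)$. This forces $\tilde h_1(z)\in V$, contrary to (1). So $x=\pi(z)\notin S$, and every $\tilde g^s_t$ is the identity near $z$. It follows that $\tilde k_1(z)=z$, and that $K^s$ is non-degenerate.

Write a capping disc of the orbit $\{g^s_tk_t(x)\}$ as a map $v(r,t)$ on $[0,1]^2$ which traces the orbit on the side $r=1$ and equals $x$ on the other three sides. Then $w(r,t)=(g^s_t)^{-1}(v(r,t))$ caps $\{k_t(x)\}$, and
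\[v^\ast\omega=w^\ast\omega+\partial_r\bigl(sG(v(r,t),t)\bigr)\,dr\wedge dt.\]
Integrating, we find that the two capped orbits have the same action. Thus the continuous function $s\mapsto c(a,K^s)$ takes values in the countable set $\Spec(K)$, and so $c(a,G\sharp K)=c(a,K)$. By monotonicity, the left side is within $\max|K|$ of $c(a,G)$ and the right side is within $\max|K|$ of $c(a,0)$. Finally, let $K\to H$.
\end{proof}

\begin{thebibliography}{ABCD}

\bibitem[BEP]{BEP}
P. Biran, M. Entov and L. Polterovich,
{\em Calabi quasimorphisms for the symplectic ball},
Commun. Contemp. Math. \textbf{6} (2004), 793--802.

\bibitem[EP09]{EP09}
M. Entov and L. Polterovich,
{\em Rigid subsets of symplectic manifolds},
Compos. Math. \textbf{145} (2009), 773--826.

\bibitem[FGS]{FGS}
U. Frauenfelder, V. Ginzburg and F. Schlenk,
{\em Energy capacity inequalities via an action selector},
Contemp. Math. \textbf{387} (2005), 129--152.

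\bibitem[GT]{GT}
Y. Ganor and S. Tanny,
{\em Floer theory of disjointly supported Hamiltonians on symplectically aspherical manifolds},
arXiv:2005.11096.

\bibitem[HLS]{HLS}
V. Humili\`ere, F. Le Roux and S. Seyfaddini,
{\em Towards a dynamical interpretation of Hamiltonian spectral invariants on surfaces},
Geom. Topol. \textbf{20} (2016), 2253--2334.

\bibitem[Ir]{Ir}
K. Irie,
{\em Hofer--Zehnder capacity and a Hamiltonian circle action with noncontractible orbits},
arXiv:1112.5247.

\bibitem[Is]{Is}
S. Ishikawa,
{\em Spectral invariants of distance functions},
J. Topol. Anal. \textbf{8} (2016), 655--676.

\bibitem[Ka]{Ka}
M. Kawasaki,
{\em Superheavy Lagrangian immersion in 2-torus},
arXiv:1412.4495.

\bibitem[Oh]{Oh}
Y.-G. Oh,
{\em Construction of spectral invariants of Hamiltonian paths on closed symplectic manifolds},
in The Breadth of Symplectic and Poisson Geometry, Progr. Math. \textbf{232}, Birkh\"auser, 2005, 525--570.

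\bibitem[Pa]{Pa}
R. S. Palais,
{\em Extending diffeomorphisms},
Proc. Amer. Math. Soc. \textbf{11} (1960), 274--277.

\bibitem[Po]{Po}
L. Polterovich,
{\em Symplectic geometry of quantum noise},
Comm. Math. Phys. \textbf{327} (2014), 481--519.

\bibitem[Sc]{Sc}
M. Schwarz,
{\em On the action spectrum for closed symplectically aspherical manifolds},
Pacific J. Math. \textbf{193} (2000), 419--461.

\bibitem[Us]{Us}
M. Usher,
{\em Spectral numbers in Floer theories},
Compos. Math. \textbf{144} (2008), 1581--1592.

\end{thebibliography}

\end{document}
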